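# The separation principle of quantum control without a smooth Bellman function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten and van Handel proved that a memoryless function of the quantum filter is an optimal control, provided the Bellman equation has a classical solution and the resulting feedback defines an admissible strategy. We prove separation theorems that need neither hypothesis and no ellipticity. If the control range is Lipschitz path-connected, Lipschitz memoryless feedback achieves the optimal cost up to any $\varepsilon$, even when the measurement is controlled. For Hamiltonian control with a strongly convex penalty, an exactly optimal separated control exists and is adapted to the observation record. With counting observations this holds for every initial state. With diffusive observations it holds, together with uniqueness, for almost every initial state, and under efficient detection for almost every state of each rank. Two counterexamples show that the main structural hypotheses cannot be dropped.

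## 1. Setting and results

### 1.1 The control problem

As in Sections 4–5 of [1], we work with the classical form of the filter.

Let $\mathsf H$ be the Hermitian $n\times n$ matrices, with $\langle x,y\rangle=\operatorname{Tr}xy$. Let $\mathsf H_+$ be the positive cone and $\mathcal S$ the density matrices. For $x\in\mathsf H_+$ put $[x]=x/\operatorname{Tr}x$, with $[0]=I/n$. For a function $g$ on $\mathcal S$ put $\hat g(x)=(\operatorname{Tr}x)\,g([x])$.

The control range $U$ is a nonempty compact subset of a Euclidean space. The following data depend on $(t,v)\in[0,T]\times U$:

- a Hamiltonian $H$;
- diffusively observed couplings $L_1,\dots,L_p$ and counted couplings $M_1,\dots,M_q$;
- a Lindblad generator $\mathcal R$ describing unobserved losses;
- a running cost $C\in\mathsf H$.

There is also a terminal cost $C_T\in\mathsf H$.

**Standing assumption.** All data are continuous, and $H,L_i,M_j,\mathcal R$ are Lipschitz in $v$, uniformly in $t$.

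With $\mathcal D[L]x=LxL^*-\frac12(L^*Lx+xL^*L)$, set
$$\mathcal A=-i[H,\cdot]+\sum_i\mathcal D[L_i]+\sum_j\mathcal D[M_j]+\mathcal R,\qquad \mathcal B_ix=L_ix+xL_i^*,\qquad \mathcal J_jx=M_jxM_j^*.$$

A *system* on $[t,T]$ is a filtered probability space $(\Omega,(\mathcal F_s),\mathbf Q)$ satisfying the usual conditions. It carries independent Brownian motions $W^i$ and unit-rate Poisson processes $N^j$, whose joint increments after each time $s$ are independent of $\mathcal F_s$. Here $(W,N)$ is the observation record and $\mathbf Q$ is the reference measure, with expectation $E$.

A *control* is a predictable $U$-valued process on some system. It is *strict* if it is predictable for the augmented filtration of the record. The linear filter is
$$d\tau_s=\mathcal A(s,u_s)\tau_s\,ds+\sum_i\mathcal B_i(s,u_s)\tau_s\,dW^i_s+\sum_j(\mathcal J_j(s,u_s)-\mathrm{id})\tau_{s-}\,(dN^j_s-ds).\tag{1}$$
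The normalized filter is $\rho_s=[\tau_s]$. For an initial state in $\mathcal S$, the physical measure is $\mathbf P=(\operatorname{Tr}\tau_T)\mathbf Q$. For $\tau_t=x\in\mathsf H_+$ define
$$J(t,x;u)=E\Big[\int_t^T\langle C(s,u_s),\tau_s\rangle ds+\langle C_T,\tau_T\rangle\Big],\qquad V(t,x)=\inf_uJ(t,x;u).$$
The infimum is over all controls on all systems. Write $J(x;u)=J(0,x;u)$.

Following [1], a strict control $u$ is *separated* if there are an adapted càdlàg process $\bar u$ and a Borel map $\varphi$ such that $u=\bar u$ holds $dt\times\mathbf P$-a.e. and
$$\bar u_t=\varphi(t,\rho_t)\quad\mathbf P\text{-a.s., for every }t.$$

The two cases of [1] have $p+q=1$ and $\mathcal R=0$. In the notation there, the diffusive case is $dW=|\Upsilon|^{-1}dY$ with $L_1=|\Upsilon|\Upsilon^{-1}L$. The counting case is $N=\tilde Y$ with $M_1=L+\Xi^{-1}\Upsilon I$ and the corresponding shift of $H$. Adaptive measurement therefore appears here as dependence of $L_i$ or $M_j$ on $v$.

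### 1.2 What was known

The separation theorem of [1, §5], like those of Wonham and Segall on which it is modelled, rests on a verification argument. It assumes a classical solution of the Bellman equation and an admissible separated strategy attaining the minimum in it. The remark following that theorem leaves open when either exists.

Later quantum work includes:

- Bellman theory for smooth value functions [2], and verification using viscosity solutions [3];
- dynamic programming in discrete time [4];
- solvability of the Bellman equation for special homodyne arrangements that make the filter a nondegenerate diffusion [5];
- a dynamic programming principle [6].

For the commutative case, the Wonham filter, Confortola and Fuhrman [7] characterize $V$ as a viscosity solution. Their construction of an optimal feedback still assumes a classical solution.

General stochastic control theory gives two kinds of result.

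*Near-optimality.* Markov feedback is near-optimal under ellipticity [8, Ch. 5], and so is Lipschitz feedback [9]. See [10] for an uncontrolled diffusion coefficient that is elliptic except in an accumulated-cost variable. For general degenerate problems, the standard near-optimal controls with strong solutions use memory or randomization. Examples are sample-and-hold controls and Krylov's adjoint Markov policies [8, 11].

*Existence.* Optimal controls, including Markov ones, exist under convexity in the wide or weak sense [12, 13]. They need not be functions of the record. Existence of strict optimal controls for partially observed diffusions is listed as open in [14], and it can fail when the observation is controlled [15]. Strong optimal feedback is available under extra assumptions that make $V$ of class $C^{1,1}$ [16].

### 1.3 New results

**Theorem 1 (separation of the infimum).** Suppose any two points of $U$ are joined by a Lipschitz path in $U$. For every probability measure $\nu$ on $\mathcal S$ and every $\varepsilon>0$, there is a Lipschitz map $\varphi:[0,T]\times\mathcal S\to U$ with the following properties. Equation (1) with $u^\varphi_t=\varphi(t,\rho_{t-})$ has a unique strong solution from every initial state, and
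$$\int\big(J(x;u^\varphi)-V(0,x)\big)\,\nu(dx)\le\varepsilon .$$
In particular, for every initial state, the infimum over separated controls equals the infimum over all controls.

For exact optimality we use the following condition.

**(C)** $U$ is convex. The observed couplings $L_i,M_j$ do not depend on $v$, and $H,\mathcal R$ are affine in $v$. For some $\kappa>0$, the function $v\mapsto\langle C(t,v),x\rangle-\kappa|v|^2$ is convex for all $t$ and all $x\in\mathcal S$.

The basic example is $H=H_0+\sum v_kH_k$ with $C=C_0+\kappa|v|^2I$. Both $T$ and $\kappa$ are arbitrary, and $J$ need not be convex in $u$.

**Theorem 2 (exact separation).** Assume (C).

**(a)** There is a Borel map $\alpha:[0,T]\times\mathcal S\to U$ such that, for every $x\in\mathcal S$ and every control $u$,
$$J(x;u)-V(0,x)\ \ge\ \kappa\,E^{\mathbf P}\!\int_0^T|u_t-\alpha(t,\rho_t)|^2dt.\tag{2}$$
Every strict optimal control is separated, with feedback $\alpha(t,\cdot)$ at every $t>0$.

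**(b)** Suppose all $M_j(t)$ are invertible. This is vacuous for purely diffusive observations. For Lebesgue-almost every $x\in\mathcal S$ there is a strict, separated optimal control $u^*$, and it is the only optimal control on any system. Moreover, there are $K,\gamma>0$, depending on $x$, such that for all small $\varepsilon$,
$$J(x;u)\le V(0,x)+\varepsilon\quad\Longrightarrow\quad E\int_0^T|u_t-u^*_t|^2dt\le K(\log(1/\varepsilon))^{-\gamma}.$$
If $\mathcal R=0$, then for each $k\le n$ the same holds at $x=[zz^*]$ for almost every $z\in\mathbb C^{n\times k}$. In particular it holds for almost every pure state.

**(c)** If $p=0$, a strict, separated optimal control exists for every initial state, with no condition on the $M_j$.

**Theorem 3 (sharpness).** There are examples with $p=1$, $q=0$, $\mathcal R=0$ of each of the following kinds.

**(a)** Condition (C) holds except that $L_1$ depends linearly on $v$. For a nonempty open set of initial states, containing a pure state, there is no strict optimal control.

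**(b)** $U$ has two points, and the infimum over separated controls is strictly larger than the infimum over strict controls with càdlàg versions.

To my knowledge, Theorems 1 and 2(b) are new even for the Wonham filter. That case is obtained with $q=0$, $H=0$, real diagonal $L_i$, diagonal costs, and $\mathcal R=\sum_{k\ne l}\lambda_{kl}(v)\mathcal D[|l\rangle\langle k|]$. The cost then depends only on the diagonal of $x$. So for affine rates and a strongly convex penalty, Theorem 2 gives a strict optimal control for almost every prior.

Two limitations should be stated. I do not know whether existence in Theorem 2(b) can fail at exceptional initial states. Also, the standing continuity assumption is not made in [1], which assumes regularity of the Bellman solution instead.

Section 2 and the existence step of Theorem 2(c) use standard methods. The main new arguments are in Sections 3, 4 and 5.1.

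## 2. Preliminaries

Let $\Phi_{t,s}$ be the solution map of (1). It preserves $\mathsf H_+$, as does the propagator between jumps, and $\operatorname{Tr}\tau$ is a martingale; see [1, §4] and [17]. The propagator between jumps is invertible. Hence $\tau$ can reach $0$ only by a jump, and $\rho$ is càdlàg.

The usual estimates for linear equations bound all moments of $\sup_s\|\Phi_{t,s}\|$ and give $E\|\Phi_{t,s}-\mathrm{id}\|^2\le K(s-t)$, uniformly in the control. If controls converge in $dt\times\mathbf Q$-measure, then the solutions converge uniformly in $L^2$ and the costs converge.

For each control, $J(t,x;u)=\langle G,x\rangle$ for some $G\in\mathsf H$ with operator norm
$$\|G\|\le K_0:=T\max\|C\|+\|C_T\|.$$
Thus $V(t,\cdot)$ is concave, homogeneous, and Lipschitz uniformly in $t$.

For $a\in U$ and $g\in C(\mathcal S)$ define, using the constant control $a$,
$$T^a_{s,s'}g(x)=E\Big[\int_s^{s'}\langle C(r,a),\Phi_{s,r}x\rangle dr+\hat g(\Phi_{s,s'}x)\Big].$$
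This operator maps $C(\mathcal S)$ to itself and is nonexpansive in the supremum norm. Given a partition $t=t_0<\dots<t_\ell=T$ and a finite set $A\subset U$, put
$$g_\ell=\langle C_T,\cdot\rangle,\qquad g_k=\min_{a\in A}T^a_{t_k,t_{k+1}}g_{k+1}.\tag{3}$$

**Lemma 1.**

(i) As the mesh tends to $0$ and $A$ tends to $U$ in Hausdorff distance, $g_0\to V(t,\cdot)$ uniformly on $\mathcal S$. The infimum defining $V$ may be restricted to strict step controls, and $V$ is jointly continuous.

(ii) For every control on $[0,T]$, the function
$$m(t)=E\Big[\int_0^t\langle C(s,u_s),\tau_s\rangle ds+V(t,\tau_t)\Big]$$
is nondecreasing, with $m(0)=V(0,x)$ and $m(T)=J(x;u)$.

*Proof.* Suppose that on each interval $(t_k,t_{k+1}]$ the control equals an $\mathcal F_{t_k}$-measurable element of $A$. Independence of increments gives
$$\hat g_k(\tau_{t_k})\le E\Big[\int_{t_k}^{t_{k+1}}\langle C(s,u_s),\tau_s\rangle ds+\hat g_{k+1}(\tau_{t_{k+1}})\,\Big|\,\mathcal F_{t_k}\Big].\tag{4}$$
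Equality holds for the strict control that picks a minimizer in (3) at $\rho_{t_k}$. So $g_0$ is the minimal cost over such step controls, on any system. In particular $g_0\ge V(t,\cdot)$, and all $\hat g_k$ have a common Lipschitz constant.

Every control is a limit in measure of such step controls. Indeed, approximate it by an elementary predictable process, sample at left endpoints, and move to a nearest point of $A$. Hence $g_0\to V(t,\cdot)$ pointwise, and therefore uniformly.

For $t<t'$, restricting a control from $[t,T]$ to $[t',T]$ changes the cost by $O(\sqrt{t'-t})$. So does extending a strict control backwards by a constant. This gives continuity in $t$.

For (ii), use partitions containing the two times being compared, sum (4) between those times, and pass to the limit. ∎

## 3. Proof of Theorem 1

The optimal control for (3) remembers the state at the last grid time. To remove this memory, we continually choose the action whose cost-to-go is currently smallest. This produces an error only near ties. An auxiliary Brownian motion inside the decision rule makes ties brief, and at the end we freeze one of its paths.

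### 3.1 Closed loops

Let $\varphi(t,x)$ be Borel and Lipschitz in $x\in\mathcal S$, uniformly in $t$. Extend it to $\mathsf H\setminus\{0\}$ as $\varphi(t,\Pi(x/\|x\|_1))$, where $\Pi$ is the nearest-point projection onto $\mathcal S$ and $\|\cdot\|_1$ is the trace norm.

The closed-loop coefficients of (1) are then positively homogeneous of degree one and Lipschitz on the unit sphere. Hence they are globally Lipschitz, and there is a unique strong solution. This solution solves (1) for the control it generates, so it stays in $\mathsf H_+$. If $\varphi$ is continuous, that control is separated.

Existence and uniqueness hold in the same way when $\varphi$ also depends on a given continuous adapted process.

### 3.2 Smooth costs for constant controls

For $f\in C^2(\mathcal S)$ and $x\in\mathcal S$, with coefficients evaluated at $(t,v)$, let
$$\mathcal L^vf(x)=\Big\langle D\hat f(x),\mathcal Ax-\sum_j(\mathcal J_jx-x)\Big\rangle+\frac12\sum_iD^2\hat f(x)[\mathcal B_ix,\mathcal B_ix]+\sum_j\big(\hat f(\mathcal J_jx)-\hat f(x)\big).$$
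This function is bounded in $(t,v,x)$. For $f\in C^{1,2}$, Itô's formula for $\hat f(t,\tau_t)$ and the change of measure show that
$$f(t,\rho_t)-\int^t(\partial_s+\mathcal L^{u_s})f(s,\rho_s)\,ds\tag{5}$$
is a bounded $\mathbf P$-martingale.

**Lemma 2.** Given $a\in U$, $s<s'$, $g\in C(\mathcal S)$ and $\delta>0$, there is $f\in C^{1,2}([s,s']\times\mathcal S)$ with
$$|(\partial_t+\mathcal L^a)f+\langle C(t,a),x\rangle|\le\delta,\qquad|f(s',\cdot)-g|\le\delta,\qquad|f(s,\cdot)-T^a_{s,s'}g|\le\delta .$$

*Proof.* By nonexpansiveness we may take $g$ to be a polynomial. Then $|D^k\hat g(y)|\le K_k(\operatorname{Tr}y)^{1-k}$ on $\mathsf H_+\setminus\{0\}$.

For $0<\lambda\le1$, replace $\mathcal J_j$ by $\mathcal J_j+\lambda\,\mathrm{id}$ in the last term of (1). Let $\Phi^\lambda$ be the resulting solution map for the control $a$, and let $\Theta$ be its propagator with the jumps omitted. If there are $\iota$ jumps in $[s,s']$, positivity gives
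$$\Phi^\lambda_{t,s'}x\ge\lambda^{\iota}\,\Theta_{t,s'}x .$$
Both $\lambda^{-\iota}$ and $\sup_t\|\Theta_{t,s'}^{-1}\|$ have all moments. Hence so does $\sup_{t,\,x\in\mathcal S}(\operatorname{Tr}\Phi^\lambda_{t,s'}x)^{-1}$.

We may therefore differentiate
$$F(t,x)=E\Big[\int_t^{s'}\langle C(r,a),\Phi^\lambda_{t,r}x\rangle dr+\hat g(\Phi^\lambda_{t,s'}x)\Big]$$
any number of times in $x\in\mathsf H_+\setminus\{0\}$, and the derivatives are jointly continuous. By the Markov property and Itô's formula, $F$ is $C^1$ in $t$ and solves the backward Kolmogorov equation of the perturbed dynamics.

The function $F$ is homogeneous. Since $\hat g$ is Lipschitz, $F$ is Lipschitz in $x$ uniformly in $\lambda$. On $\mathcal S$, the perturbed generator applied to $F$ differs from $\mathcal L^aF$ by
$$\sum_j\big(F(t,\mathcal J_jx+\lambda x)-F(t,\mathcal J_jx)-\lambda\langle DF(t,x),x\rangle\big)=O(\lambda).$$
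Also $F(s,\cdot)\to T^a_{s,s'}g$ uniformly on $\mathcal S$ as $\lambda\to0$. Take $f=F|_{\mathcal S}$ with $\lambda$ small. ∎

### 3.3 A randomized feedback

We may assume $U$ is not a single point. By Lemma 1, choose a partition of $[0,T]$ and a set $A=\{a_1,\dots,a_d\}$, $d\ge2$, with $g_0\le V(0,\cdot)+\varepsilon/4$. Choose $\delta$ with $(2\ell+T)\delta\le\varepsilon/4$. Let $f^k_i$ be given by Lemma 2 for $a_i$, the interval $[t_k,t_{k+1}]$ and $g_{k+1}$. Write $f^k=(f^k_1,\dots,f^k_d)$.

Let $\sigma,\eta\in(0,1]$. In this subsection, constants $K$ do not depend on $\sigma$, $\eta$ or the initial state.

Choose Lipschitz paths $\gamma_i:[0,1]\to U$ from $a_1$ to $a_i$. On the convex cell of $\mathbb R^d$ where $z_i$ is a smallest coordinate, set
$$\Gamma(z)=\gamma_i\Big(1\wedge\eta^{-1}\min_{j\ne i}(z_j-z_i)\Big).$$
The definitions all equal $a_1$ on overlaps of cells, so $\Gamma:\mathbb R^d\to U$ is Lipschitz.

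Let $\mu$ be the convolution of $z\mapsto\min_iz_i$ with a smooth probability density supported in $[-\eta,\eta]^d$. Then $\mu$ is smooth and concave, $\nabla\mu$ is a probability vector, and $|\mu-\min|\le\eta$. Moreover,
$$z_i<z_j-2\eta\ \text{ for all }j\ne i\quad\Longrightarrow\quad\Gamma(z)=a_i,\quad\nabla\mu(z)=e_i.\tag{6}$$

Adjoin an independent $d$-dimensional Brownian motion $B$ to the system. On $(t_k,t_{k+1}]$ use the closed-loop control
$$u_t=\Gamma(Z_{t-}),\qquad Z_t=f^k(t,\rho_t)+\sigma B_t .$$
The process $B$ has zero covariation with $\tau$. It is therefore a Brownian motion under $\mathbf P$, and it has zero covariation with $f^k(t,\rho_t)$.

**Ties are brief.** Fix $k$ and $i\ne j$, and let $X=Z^i-Z^j$. By (5), $X$ is a square-integrable $\mathbf P$-martingale plus a drift of rate at most $K$. Its continuous martingale part satisfies $d\langle X^c\rangle\ge2\sigma^2dt$.

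Take a convex $C^2$ function $\chi$ with $\chi''\ge1$ on $[-2\eta,2\eta]$ and $|\chi'|\le3\eta$. The jump corrections in Itô's formula for $\chi(X)$ are nonnegative, so
$$\sigma^2E^{\mathbf P}\!\int_{t_k}^{t_{k+1}}\!1_{\{|X_t|\le2\eta\}}dt\le3\eta\big(E^{\mathbf P}|X_{t_{k+1}}-X_{t_k}|+KT\big)\le K\eta.\tag{7}$$

**The cost of one step.** Since $\mu$ is concave, the second-order and jump corrections in Itô's formula for $\mu(Z)$ are nonpositive. Hence
$$E^{\mathbf P}\Big[\mu(Z_{t_{k+1}})-\mu(Z_{t_k})+\int_{t_k}^{t_{k+1}}\!\langle C(t,u_t),\rho_t\rangle dt\Big]\le E^{\mathbf P}\!\int_{t_k}^{t_{k+1}}\!\sum_i\partial_i\mu(Z_t)\,b^i_t\,dt,$$
where $b^i_t=(\partial_t+\mathcal L^{u_t})f^k_i(t,\rho_t)+\langle C(t,u_t),\rho_t\rangle$.

The last integrand is always at most $K$. By (6) and Lemma 2, it is at most $\delta$ unless two coordinates of $Z_t$ are within $2\eta$ of each other. Using (7), the endpoint bounds of Lemma 2, and (3), we obtain
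$$E^{\mathbf P}\Big[\int_{t_k}^{t_{k+1}}\!\langle C(t,u_t),\rho_t\rangle dt+g_{k+1}(\rho_{t_{k+1}})-g_k(\rho_{t_k})\Big]\le(2+t_{k+1}-t_k)\delta+K\Big(\sigma+\eta+\frac{\eta}{\sigma^2}\Big).$$
Sum over $k$, and choose first $\sigma$ and then $\eta$ small. This gives
$$J(x;u)\le V(0,x)+\tfrac34\varepsilon\qquad\text{for all }x\in\mathcal S.\tag{8}$$

### 3.4 Removing the randomness

For a continuous path $b$, define $\varphi^b(t,x)=\Gamma(f^k(t,x)+\sigma b_t)$ on $(t_k,t_{k+1}]$. Under $\mathbf Q$, the process $B$ is independent of $(W,N)$. Conditionally on $B=b$, the strong solution above is therefore the closed-loop solution for $\varphi^b$.

Integrate (8) against $\nu$ and apply Fubini's theorem. For some deterministic path $b$,
$$\int\big(J(x;u^{\varphi^b})-V(0,x)\big)\nu(dx)\le\tfrac34\varepsilon .$$

Finally, mollify the argument of $\Gamma$ in time. The resulting feedbacks take values in $U$, are jointly Lipschitz, and have a common Lipschitz constant in $x$. At each time outside the partition they converge to $\varphi^b$, uniformly in $x$. By Gronwall's lemma their costs converge uniformly on $\mathcal S$. A sufficiently fine mollification proves Theorem 1. ∎

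## 4. Proof of Theorem 2(a)

Assume (C) in Sections 4 and 5. For $x\in\mathsf H_+$ let
$$\partial V(t,x)=\{G\in\mathsf H:\ \|G\|\le K_0,\ \ V(t,\cdot)\le\langle G,\cdot\rangle\text{ on }\mathsf H_+,\ \ V(t,x)=\langle G,x\rangle\}.$$
These sets are nonempty and compact, since $V(t,\cdot)$ is an infimum of linear functions with $\|G\|\le K_0$. Their graph is closed, since $V$ is continuous. Fix a Borel selection $\bar G(t,x)$ on $[0,T]\times\mathcal S$. Then $\bar G(t,[x])\in\partial V(t,x)$ for all $x\in\mathsf H_+$.

Put
$$\mathfrak h(t,x,G,v)=\langle C(t,v),x\rangle+\langle G,\mathcal A(t,v)x\rangle .$$
For $x\in\mathcal S$ this has a unique minimizer $\mathsf a(t,x,G)\in U$, which is continuous in its arguments. For $x\in\mathsf H_+$, strong convexity gives
$$\mathfrak h(t,x,G,v)-\mathfrak h\big(t,x,G,\mathsf a(t,[x],G)\big)\ge\kappa(\operatorname{Tr}x)\,|v-\mathsf a(t,[x],G)|^2.\tag{9}$$
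Define $\alpha(t,x)=\mathsf a(t,x,\bar G(t,x))$.

**Lemma 3.** Let $u,v$ be controls on one system, and let $\tau$ and $m$ correspond to $u$. If $G$ is a random variable with $G\in\partial V(t+h,\tau_{t+h})$ a.s., then
$$m(t+h)-m(t)\ge E\int_t^{t+h}\big(\mathfrak h(s,\tau_s,G,u_s)-\mathfrak h(s,\tau_s,G,v_s)\big)ds-Kh^{3/2}.$$
Here $K$ depends only on the data and on $\operatorname{Tr}\tau_0$.

*Proof.* Let $\tilde\tau$ correspond to the control equal to $u$ up to time $t$ and to $v$ afterwards. The noise coefficients are uncontrolled. So $\Delta=\tilde\tau-\tau$ solves (1) with control $v$, with $\Delta_t=0$, and with the additional drift
$$e_s=(\mathcal A(s,v_s)-\mathcal A(s,u_s))\tau_s .$$
Gronwall's lemma gives $\|\Delta_s\|_{L^2}\le Kh$ on $[t,t+h]$. Substituting this bound into the equation gives
$$\Big\|\Delta_{t+h}-\int_t^{t+h}e_s\,ds\Big\|_{L^2}\le Kh^{3/2}.$$

Apply Lemma 1(ii) to the modified control, and then use the definition of $\partial V$:
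$$\begin{aligned}EV(t,\tau_t)&\le E\Big[\int_t^{t+h}\langle C(s,v_s),\tilde\tau_s\rangle ds+V(t+h,\tilde\tau_{t+h})\Big]\\&\le E\Big[\int_t^{t+h}\big(\langle C(s,v_s),\tau_s\rangle+\langle G,e_s\rangle\big)ds+V(t+h,\tau_{t+h})\Big]+Kh^{3/2}.\end{aligned}$$
Rearranging proves the lemma. ∎

**Lemma 4.** Let $x\in\mathsf H_+$, and let $u$ be any control. Let $(G_t)$ be optional, with $G_t\in\partial V(t,\tau_t)$ a.s. for each $t$. Then
$$J(x;u)-V(0,x)\ge\kappa\,E\int_0^T(\operatorname{Tr}\tau_s)\,|u_s-\mathsf a(s,\rho_s,G_s)|^2ds.\tag{10}$$

*Proof.* Let $v$ be a control equal to $\mathsf a(s,\rho_s,G_s)$ for $ds\times\mathbf Q$-almost every point. Apply Lemma 3 with $G=G_{t+h}$, integrate over $t\in[0,T-h]$, and divide by $h$.

Since $m$ is nondecreasing, the left side is at most $m(T)-m(0)$. Since $\mathfrak h$ is affine in $G$, Fubini's theorem turns the right side into
$$E\int_h^{T-h}\big(\mathfrak h(s,\tau_s,G^h_s,u_s)-\mathfrak h(s,\tau_s,G^h_s,v_s)\big)ds+O(\sqrt h),\qquad G^h_s=\frac1h\int_s^{s+h}G_r\,dr .$$
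By Lebesgue's differentiation theorem, $G^h\to G$ almost everywhere. Dominated convergence and (9) give (10). ∎

Taking $G_t=\bar G(t,\rho_t)$ proves (2).

Now let $u$ be strict and optimal, so that $m$ is constant. It remains to find a càdlàg version of $u$ that obeys the feedback law at every time.

**A càdlàg version.** In the filtration of the record, a backward stochastic differential equation with Lipschitz driver and square-integrable data has a square-integrable càdlàg solution [18]. Apply this to
$$-dG_t=\Big(C+\mathcal A^*G_t+\sum_i\mathcal B_i^*Z^i_t+\sum_j(\mathcal J_j-\mathrm{id})^*\tilde Z^j_t\Big)dt-\sum_iZ^i_t\,dW^i_t-\sum_j\tilde Z^j_t\,(dN^j_t-dt),$$
with $G_T=C_T$ and coefficients evaluated at $(t,u_t)$. The product rule gives
$$\langle G_t,y\rangle=E\Big[\int_t^T\langle C(s,u_s),\Phi_{t,s}y\rangle ds+\langle C_T,\Phi_{t,T}y\rangle\,\Big|\,\mathcal F_t\Big].$$
In particular $\|G_t\|\le K_0$.

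Conditioning $\mathbf Q$ on any non-null event of $\mathcal F_t$ yields a system on $[t,T]$. Hence, almost surely, $\langle G_t,y\rangle\ge V(t,y)$ for all $y\in\mathsf H_+$. Since $m(t)=m(T)$, we also have $E\langle G_t,\tau_t\rangle=EV(t,\tau_t)$. Thus $G_t\in\partial V(t,\tau_t)$ a.s.

Set $\bar u_t=\mathsf a(t,\rho_t,G_t)$. This process is càdlàg and jumps only when $N$ does. By (10), $u=\bar u$ almost everywhere on $\{\tau\ne0\}$.

**The feedback law at each time.** Fix $t>0$. Apply Lemma 3 on $[t-h,t]$ with $G=\bar G(t,\rho_t)$, and with $v$ equal on this interval to
$$v^h=E[\alpha(t,\rho_t)\mid\mathcal F_{t-h}]\in U.$$
Almost surely there is no jump at $t$. So $\rho_t$ is $\mathcal F_{t-}$-measurable, and $v^h\to\alpha(t,\rho_t)$ by martingale convergence.

The left side in Lemma 3 is zero. Divide by $h$, let $h\to0$, and use (9):
$$0\ge\kappa\,E\big[(\operatorname{Tr}\tau_t)\,|\bar u_t-\alpha(t,\rho_t)|^2\big].$$
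Thus $\bar u_t=\alpha(t,\rho_t)$ holds $\mathbf P$-a.s. for every $t>0$. Finally, $\bar u_0$ is deterministic. So $u$ is separated. ∎

## 5. Existence of optimal controls

### 5.1 Proof of Theorem 2(b)

In smooth deterministic problems of this type, the optimal control is unique wherever the value function is differentiable [19]. The usual proof uses uniqueness for the Hamiltonian differential equations, which is unavailable here. Instead, we apply (10) with the same control process to a whole ball of initial states. The comparison across scales is inspired by the logarithmic flow estimates of Crippa and De Lellis [20].

**Step 1: a linear lift.** We treat two cases together.

1. $\mathsf E=\mathsf H$, $O$ is the set of positive definite matrices, and $\mathfrak q(z)=z$. The process $z_t$ solves (1).
2. If $\mathcal R=0$: $\mathsf E=\mathbb C^{n\times k}$, $O=\mathsf E\setminus\{0\}$, and $\mathfrak q(z)=zz^*$. The process $z_t$ solves
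$$dz=\Big(-iH-\tfrac12\sum_iL_i^*L_i-\tfrac12\sum_j(M_j^*M_j-I)\Big)z\,dt+\sum_iL_iz\,dW^i+\sum_j(M_j-I)z_-\,dN^j .$$

Regard $\mathsf E$ as a real Euclidean space of dimension $d$, and write $z_t=\Psi_tz_0$. In both cases $\mathfrak q(\Psi_ty)$ solves (1) from $\mathfrak q(y)$. In case 2 this follows from Itô's formula.

The jump maps are invertible. Hence $\Psi_t$ is invertible, and $\sup_t\|\Psi_t^{\pm1}\|$ has moments bounded uniformly in the control.

Let $A(t,v)$ denote the drift matrix of the lift. If $\Psi,\Psi'$ correspond to controls $u,u'$ on one system, their noise coefficients agree, so
$$d(\Psi_t^{-1}\Psi'_t)=\Psi_t^{-1}\big(A(t,u'_t)-A(t,u_t)\big)\Psi'_t\,dt.\tag{11}$$

**Step 2: good initial states.** Let $\mathsf v(y)=V(0,\mathfrak q(y))$. The function $\mathsf v(y)-K_0|y|^2$ is an infimum of concave functions, so it is concave. By Alexandrov's theorem, $\mathsf v$ has a second-order Taylor expansion at almost every $z_0\in O$.

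At such a point there are $\Lambda,r_0>0$ with
$$\operatorname*{avg}_{y\in B(z_0,r)}\mathsf v(y)\ge\mathsf v(z_0)-\Lambda r^2\qquad(0<r\le r_0).\tag{12}$$
This is the only regularity we use. Fix such a $z_0$, and shrink $r_0$ so that $r_0\le|z_0|/2$ and $B(z_0,r_0)\subset O$. By homogeneity, it suffices to prove the assertions for the initial value $x=\mathfrak q(z_0)$.

**Step 3: an estimate at each scale.** Let $u,u'$ be controls on one system, both $\varepsilon$-optimal at $x$. Put $\beta(t,z)=\alpha(t,[\mathfrak q(z)])$ and
$$\xi_r(t)^2=r^{-2}\operatorname*{avg}_{y\in B(z_0,r)}\ \big(\operatorname{Tr}\mathfrak q(\Psi_ty)\big)\,|u_t-\beta(t,\Psi_ty)|^2 .$$
Define $\xi'_r$ in the same way from $u'$ and $\Psi'$, and let $\zeta_r=(\xi_r^2+\xi_r'^2)^{1/2}$.

We have $J(\mathfrak q(y);u)=\langle G,\mathfrak q(y)\rangle$ with $\|G\|\le K_0$. The average of this over $B(z_0,r)$ is at most $J(x;u)+K_0r^2$. Apply (10), with the selection $\bar G$, at each initial value $\mathfrak q(y)$, and average over $y$. By (12),
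$$\kappa r^2E\int_0^T\xi_r^2\,dt\le\varepsilon+(K_0+\Lambda)r^2.$$
The same bound holds for $\xi_r'$. Therefore
$$E\int_0^T\zeta_r^2\,dt\le K\qquad(\sqrt\varepsilon\le r\le r_0).\tag{13}$$

**Step 4: a pathwise comparison.** For $R\ge1$, let $\Omega_R$ be the event that $\|\Psi_t^{\pm1}\|\le R$ and $\|(\Psi'_t)^{\pm1}\|\le R$ for all $t$. Then $\mathbf Q(\Omega_R^c)\le K/R$. Below, $K_R$ denotes constants of the form $KR^c$, with $K$ and $c$ independent of $R,r,\varepsilon,u,u'$.

Put $w_t=\Psi_t^{-1}\Psi'_tz_0-z_0$. By (11), $w$ is absolutely continuous, $w_0=0$, and
$$|\dot w_t|\le K_R|u_t-u'_t|\qquad\text{on }\Omega_R.\tag{14}$$
We claim that on $\Omega_R$, for $r\le r_0$,
$$|w_t|\le\frac r{2R^2}\quad\Longrightarrow\quad|u_t-u'_t|\le K_R\,r\,\zeta_r(t).\tag{15}$$

Indeed, the hypothesis gives $|\Psi'_tz_0-\Psi_tz_0|=|\Psi_tw_t|\le r/(2R)$. Each of the sets $\Psi_tB(z_0,r)$ and $\Psi'_tB(z_0,r)$ contains the ball of radius $r/R$ about its centre. So both contain $D=B(\Psi_tz_0,r/(2R))$.

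Average the inequality
$$|u_t-u'_t|^2\le2|u_t-\beta(t,z)|^2+2|u'_t-\beta(t,z)|^2$$
over $z\in D$. Substitute $z=\Psi_ty$ in the first term and $z=\Psi'_ty$ in the second. The Jacobians are at most $R^d$, and $|B(z_0,r)|/|D|=(2R)^d$. The trace weights in $\xi_r$ and $\xi'_r$ are at least $1/K_R$, because $|\Psi_ty|$ and $|\Psi'_ty|$ are at least $|z_0|/(2R)$. This proves (15).

**Step 5: counting scales.** Assume $\varepsilon$ is small, and put
$$r_j=2^{-j}\varepsilon^{1/4},\qquad\ell=\lfloor\tfrac14\log_2(1/\varepsilon)\rfloor .$$
Then (13) applies to $r_0',\dots,r_\ell'$, where to avoid a clash with the radius in (12) we write $r_j'$ for $2^{-j}\varepsilon^{1/4}$ from now on. Let $\theta_j$ be the first time at which $|w|=r_j'/(2R^2)$, and let $F=\Omega_R\cap\{\theta_0\le T\}$.

On $F$, the intervals $I_j=[\theta_{j+1},\theta_j]$, $0\le j<\ell$, have disjoint interiors. By (14) and (15),
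$$\frac{r_j'}{4R^2}\le\int_{I_j}|\dot w_t|\,dt\le K_R\,r_j'\,|I_j|^{1/2}\Big(\int_0^T\zeta_{r_j'}^2dt\Big)^{1/2}.$$
Divide by $r_j'$, sum over $j$, and use Cauchy–Schwarz with $\sum|I_j|\le T$. This gives
$$\ell^2\,1_F\le K_R\sum_{j<\ell}\int_0^T\zeta_{r_j'}^2dt .$$
By (13), $\mathbf Q(F)\le K_R/\ell$.

On $\Omega_R\setminus F$, (15) holds at all times with $r=\varepsilon^{1/4}$. Since $U$ is bounded,
$$E\int_0^T|u_t-u'_t|^2dt\le\frac KR+\frac{K_R}\ell+K_R\sqrt\varepsilon .$$
Take $R$ to be a sufficiently small positive power of $\ell$. Then, for some $\gamma>0$,
$$E\int_0^T|u_t-u'_t|^2dt\le K(\log(1/\varepsilon))^{-\gamma}.\tag{16}$$

**Step 6: conclusion.** By Lemma 1 there is a minimizing sequence of strict controls on one system. By (16) it is Cauchy in $L^2(dt\times\mathbf Q)$. Its limit $u^*$ is a strict control, and it is optimal by continuity of the cost. By part (a), $u^*$ is separated.

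Being a functional of the record, $u^*$ is defined and optimal on every system. Applying (16) with $u'=u^*$ gives the stability estimate, and hence uniqueness. ∎

### 5.2 Proof of Theorem 2(c)

We use the first-jump method for piecewise deterministic processes [21]. Let $\mathcal V=L^2([0,T];U)$ with the weak topology. This is a compact metrizable space. For $v\in\mathcal V$, let $x_s$ solve
$$\dot x_s=\Big(\mathcal A(s,v_s)-\sum_j\mathcal J_j(s)\Big)x_s,\qquad x_t=x,$$
and define
$$\mathcal G(t,x,v)=\int_t^T\Big(\langle C(s,v_s),x_s\rangle+\sum_jV(s,\mathcal J_j(s)x_s)\Big)ds+\langle C_T,x_T\rangle .$$

Let $\theta$ be the first jump time after $t$, truncated at $T$. Before the first jump, $\tau_s=e^{q(s-t)}x_s$, and the probability of no jump by time $s$ is $e^{-q(s-t)}$. Hence
$$\mathcal G(t,x,v)=E\Big[\int_t^\theta\langle C(s,v_s),\tau_s\rangle ds+V(\theta,\tau_\theta)\Big].$$

Since $p=0$, a strict control on $[t,T]$ is deterministic up to $\theta$. Given the time and channel of the first jump, the remainder is again a strict control. By Lemma 1(i),
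$$V(t,x)\ge\inf_{v\in\mathcal V}\mathcal G(t,x,v).\tag{17}$$

Because $\mathcal A$ is affine in $v$, the path $(x_s)$ depends continuously on $(t,x,v)$ in the uniform norm. Convexity of the running cost then makes $\mathcal G$ lower semicontinuous. A lower semicontinuous function minimized over a compact metrizable factor has a Borel minimizer [22, Prop. 7.33]. Call it $v^*(t,x)$.

Let $0=\theta_0\le\theta_1\le\dots$ be the jump times truncated at $T$. Use $v^*(\theta_k,\tau_{\theta_k})$ on $(\theta_k,\theta_{k+1}]$. This defines a strict control $u$. By (17), the strong Markov property and induction,
$$V(0,x)\ge E\Big[\int_0^{\theta_k}\langle C(s,u_s),\tau_s\rangle ds+V(\theta_k,\tau_{\theta_k})\Big].$$
Almost surely $\theta_k=T$ for large $k$, so the right side tends to $J(x;u)$ by dominated convergence. Thus $u$ is optimal, and by part (a) it is separated. ∎

## 6. Proof of Theorem 3

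Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. If $H$ is scalar and $L_1=-ivS$ with $S$ Hermitian, then (1) has the solution
$$\tau_t=e^{-i\theta_tS}xe^{i\theta_tS},\qquad\theta_t=\int_0^tu_s\,dW_s .$$
In particular $\mathbf P=\mathbf Q$.

### 6.1 No strict optimal control

The obstruction is Tanaka's equation. For related obstructions in classical control, see [15, 23].

Take two qubits, $U=[-1,1]$, $T=\frac12$, $\kappa=\frac1{32}$, $H=0$, and
$$L_1=-\tfrac i2v\,(\sigma_z\otimes I+2I\otimes\sigma_z),\qquad C=(1+\kappa v^2)I-v\,\sigma_y\otimes I,\qquad C_T=\tfrac1{16}I\otimes\sigma_x .$$
Let $(r,\phi_0)$ and $(r',\phi'_0)$ be the polar coordinates, in the $xy$-plane, of the two reduced Bloch vectors of the initial state. The radii stay constant. The angles evolve as $\phi=\phi_0+\theta$ and $\phi'=\phi'_0+2\theta$.

Put $s=T-t$ and $\psi(s,\phi)=E|\sin(\phi+W_s)|$, and define
$$F(t,\theta)=(1+\kappa)s+\tfrac{r'}{16}e^{-2s}\cos\phi'-r\int_0^s\psi(\lambda,\phi)\,d\lambda .$$
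By the heat equation, $F$ is $C^{1,2}$ and
$$F_{\theta\theta}=-\tfrac{r'}4e^{-2s}\cos\phi'+2r\big(|\sin\phi|-\psi(s,\phi)\big),\qquad F_t+\tfrac12F_{\theta\theta}=r|\sin\phi|-1-\kappa .$$

Since $\psi(s,\phi)\ge e^{-s/2}|\sin\phi|\ge\frac34|\sin\phi|$, we have
$$r|\sin\phi|-F_{\theta\theta}\ge\tfrac r2|\sin\phi|+\tfrac{r'}4e^{-2s}\cos\phi'.$$
For the pure state $|{+}{+}\rangle$ we have $r=r'=1$ and $\phi'=2\phi$. Using $\cos2\phi=1-2\sin^2\phi$, the right side is then at least $1/(4e)$, which exceeds $2\kappa$. So for all initial states in a neighbourhood of this state,
$$r|\sin\phi|>2\kappa+F_{\theta\theta}\qquad\text{for all }(t,\theta).\tag{18}$$

Itô's formula gives
$$J(x;u)-F(0,0)=E\int_0^T\!\Big\{r\big(|u\sin\phi|-u\sin\phi\big)+(1-|u|)\Big[r|\sin\phi|-(1+|u|)\big(\kappa+\tfrac12F_{\theta\theta}\big)\Big]\Big\}dt .$$
The square bracket is strictly positive. This is immediate if $\kappa+\frac12F_{\theta\theta}<0$, and it follows from (18) otherwise. Hence $J(x;u)\ge F(0,0)$, with equality exactly when
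$$|u_t|=1,\qquad u_t\sin\phi_t=|\sin\phi_t|\qquad\text{almost everywhere.}\tag{19}$$

Equality is attained on some system. Let $\phi$ be a Brownian motion started at $\phi_0$, and set $u=\operatorname{sgn}\sin\phi$ and $W=\int u\,d\phi$. Thus $V(0,x)=F(0,0)$. By Lemma 1 this is also the infimum over strict controls.

Suppose a strict control satisfies (19). Then $\phi$ is a Brownian motion by Lévy's theorem, and
$$d\cos\phi_t=-|\sin\phi_t|\,dW_t-\tfrac12\cos\phi_t\,dt .$$
Since $\sin\phi_t\ne0$ for almost every $t$, the process $W$ is a measurable function of the path $\cos\phi$. By strictness, so is $\sin\phi_T$.

Now reflect $\phi$ after its first visit to $\pi\mathbb Z$. This preserves the law of $\phi$ and leaves the path $\cos\phi$ unchanged. With positive probability it changes the sign of $\sin\phi_T\neq0$. This is a contradiction. ∎

### 6.2 A gap for a disconnected range

Take one qubit, $U=\{-1,1\}$, the initial state $|+\rangle$, and
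$$H=vI,\qquad L_1=-\tfrac i2\sigma_z,\qquad C=I-v\sigma_y,\qquad C_T=0 .$$
Then $\rho_t$ is a function of $X_t=W_t\bmod2\pi$, and
$$J(x;u)=T-E\int_0^Tu_t\sin W_t\,dt .$$
Thus $V(0,x)=T-\int_0^TE|\sin W_t|\,dt<T$, and step controls approach this value. We show that every separated control costs exactly $T$.

Let $\bar u_t=\varphi(t,X_t)$ be càdlàg. Since it takes only two values, it has finitely many jumps almost surely. Fix $0<a<b\le T$. Pass to an equivalent measure, with density a function of $X_a$, under which $X_a$ is uniform on the circle. Denote its expectation by $\tilde E$.

Let $\chi$ be a smooth function on the circle, and put $F_t=\bar u_t\chi(X_t)$. For a partition $(t_k)$ of $[a,b]$, with $\Delta_k=W_{t_{k+1}}-W_{t_k}$, set
$$\Sigma=\sum_kF_{t_{k+1}}\Delta_k-\sum_kF_{t_k}\Delta_k .$$
Each $\Delta_k$ is independent of the past. By uniformity, it is also independent of $X_{t_{k+1}}$ and the later increments taken together. Each of the two sums therefore consists of orthogonal terms with mean zero. So $\tilde E\Sigma=0$, and $\Sigma$ is bounded in $L^2$ uniformly over partitions.

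Since $\bar u$ has finitely many jumps, $\Sigma\to\int_a^b\bar u_t\chi'(X_t)\,dt$ in probability as the mesh tends to zero. By uniform integrability, this limit has mean zero. Divide by $b-a$ and let $b\downarrow a$. Right continuity gives
$$\int_0^{2\pi}\varphi(a,y)\chi'(y)\,dy=0 .$$
As $\chi$ is arbitrary, $\varphi(a,\cdot)$ is constant almost everywhere. Hence $\bar u_a$ is deterministic for every $a\in(0,T)$. Since $E\sin W_a=0$, the cost is $T$. ∎

## References

1. L. Bouten, R. van Handel, *On the separation principle of quantum control*, arXiv:math-ph/0511021.
2. J. Gough, V. P. Belavkin, O. G. Smolyanov, *Hamilton–Jacobi–Bellman equations for quantum filtering and control*, arXiv:quant-ph/0502155; V. P. Belavkin, A. Negretti, K. Mølmer, *Dynamical programming of continuously observed quantum systems*, arXiv:0805.4741.
3. K. Jacobs, A. Shabani, *Quantum feedback control: how to use verification theorems and viscosity solutions to find optimal protocols*, Contemp. Phys. 49 (2008).
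4. L. Bouten, R. van Handel, M. R. James, *A discrete invitation to quantum filtering and feedback control*, SIAM Rev. 51 (2009).
5. V. N. Kolokoltsov, *Dynamic quantum games*, Dyn. Games Appl. 12 (2022); see also arXiv:2607.08507.
6. S. Chalal, N. H. Amini, H. Amini, M. Laurière, *Dynamic programming principle and stabilization for mean-field quantum filtering systems*, arXiv:2602.12472.
7. F. Confortola, M. Fuhrman, *Partially observed controlled Markov chains and optimal control of the Wonham filter*, arXiv:2602.16392.
8. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
9. S. Pradhan, S. Yüksel, *Near optimality of Lipschitz and smooth policies in controlled diffusions*, arXiv:2405.16223.
10. J. Berry, R. Bonalli, L. Pfeiffer, *Lipschitz continuous near-optimal Markov policies in risk-averse stochastic control*, arXiv:2612.14620.
11. N. V. Krylov, *The sufficiency of the adjointed Markov policies for the controlled diffusion processes*, Theory Probab. Appl. 31 (1987), 304–309.
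12. W. H. Fleming, É. Pardoux, *Optimal control for partially observed diffusions*, SIAM J. Control Optim. 20 (1982).
13. N. El Karoui, D. H. Nguyen, M. Jeanblanc-Picqué, *Existence of an optimal Markovian filter for the control under partial observations*, SIAM J. Control Optim. 26 (1988).
14. V. S. Borkar, *Controlled diffusion processes*, Probab. Surveys 2 (2005).
15. V. E. Beneš, I. Karatzas, R. W. Rishel, *The separation principle for a Bayesian adaptive control problem with no strict-sense optimal law*, in Applied Stochastic Analysis, Gordon and Breach, 1991.
16. F. de Feo, A. Święch, L. Wessels, *Stochastic optimal control in Hilbert spaces: $C^{1,1}$ regularity of the value function and optimal synthesis via viscosity solutions*, arXiv:2310.03181.
17. A. Barchielli, A. S. Holevo, *Constructing quantum measurement processes via classical stochastic calculus*, Stochastic Process. Appl. 58 (1995).
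18. S. Tang, X. Li, *Necessary conditions for optimal control of stochastic systems with random jumps*, SIAM J. Control Optim. 32 (1994).
19. P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
20. G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008).
21. M. H. A. Davis, *Markov Models and Optimization*, Chapman & Hall, 1993.
22. D. P. Bertsekas, S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
23. N. V. Krylov, *On the adjoint Markov policies in stochastic differential games*, arXiv:1903.10072.
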